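\documentclass[a4paper,11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}{Problem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cN}{\mathcal{N}}
\let\leq\leqslant
\let\geq\geqslant

\title{List coloring $d$-degenerate graphs with one precolored vertex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every $d$-degenerate graph can be colored from any lists of size $d+1$.
It is an open question whether the color of one vertex can always be prescribed in advance.
Dvo\v{r}\'ak, Norin and Postle proved, by the polynomial method, that it can when $d+1$ is a prime.
We prove that it can whenever $d+1$ is a prime power, which includes the smallest open case $d=3$.
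We also show that this is the exact range of the method: the required Alon--Tarsi certificate exists for all $d$-degenerate graphs if and only if $d+1$ is a prime power.
For the other values of $d$, the coloring question remains open.
Finally, we show that when lists of several sizes are allowed, the number of colors guaranteed to be attainable at a vertex depends on the greatest common divisor of the sizes, and that it equals this divisor whenever the divisor is a prime power.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{list assignment} $L$ gives every vertex $v$ of a graph a finite set $L(v)$ of colors.
An \emph{$L$-coloring} is a proper coloring in which every vertex gets a color from its list.
A color $c\in L(w)$ is \emph{attainable} at a vertex $w$ if some $L$-coloring gives $w$ the color $c$.
A graph is \emph{$d$-degenerate} if its vertices can be ordered so that each of them has at most $d$ earlier neighbors.
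If all lists in such a graph have size $d+1$, then the greedy algorithm finds an $L$-coloring.
However, it offers no control over the color of the last vertex, for which only one choice may be left.

Dvo\v{r}\'ak, Norin and Postle \cite{DNP19} initiated the study of \emph{flexibility}, where vertices request colors from their lists and a constant fraction of the requests should be granted.
They showed that this is possible in $d$-degenerate graphs with lists of size $d+2$, and they asked about lists of size $d+1$.
There, even the case of a single request is a problem: \emph{is every color in every list attainable?}
They proved that the answer is positive when $d+1$ is a prime.
Their proof is algebraic, and Bi and Bradshaw \cite{BB23} point out that it is the only known proof even for $d=2$.
Kaul, Mathew, Mudrock and Pelsmajer \cite{KMMP24} gave a positive answer for bipartite graphs and every $d$.
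These are the two cases recorded as known in the recent paper of Adak et al.\ \cite{ACG+26}.
In particular, the question has been open for $3$-degenerate graphs with lists of size $4$.

We answer the question for all prime powers.

\begin{theorem}
\label{thm:request}
If\/ $d+1$ is a prime power, then in every\/ $d$-degenerate graph with lists of size\/ $d+1$, every color in every list is attainable.
\end{theorem}

The results of \cite{DNP19,KMMP24} and Theorem~\ref{thm:request} all rest on the method of Alon and Tarsi \cite{AT92}.
Given an ordering of the vertices of $G$, the \emph{graph polynomial} $P_G$ is the product of the factors $x_v-x_u$ over all edges $uv$ with $u$ earlier than $v$.
Up to sign, it does not depend on the ordering.
Call a monomial of $P_G$ with non-zero coefficient a \emph{$d$-certificate} for a vertex $w$ if it does not contain $x_w$ and all its exponents are at most $d$.
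Such a monomial guarantees that every color at $w$ is attainable, for all lists of size $d+1$.
We determine exactly when these certificates are bound to exist.

\begin{theorem}
\label{thm:dichotomy}
Let\/ $d\geq 1$.
Every vertex of every\/ $d$-degenerate graph has a\/ $d$-certificate if and only if\/ $d+1$ is a prime power.
\end{theorem}

We stress that Theorem~\ref{thm:dichotomy} does not provide a list assignment with an unattainable color.
Thus we do not settle the original question when $d+1$ is $6,10,12,\ldots$
We show that in these cases it cannot be settled by finding a certificate in the graph polynomial.

One might suspect that divisibility enters only through the method.
Our last result shows that it belongs to the coloring problem itself once lists of different sizes are allowed.
Let $\cN$ be a non-empty set of positive integers.
An \emph{$\cN$-instance} is a graph with an ordering of the vertices and a list assignment $L$ such that $|L(v)|\in\cN$ and $v$ has fewer than $|L(v)|$ earlier neighbors, for every vertex $v$.
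Every $\cN$-instance can be colored greedily.
Let $\mu(\cN)$ be the least number of colors attainable at a vertex of an $\cN$-instance.
For example, the triangle with lists $\{1,2\}$, $\{1,2\}$, $\{1,2,3\}$ shows that $\mu(\{2,3\})=1$.
The original question asks whether $\mu(\{d+1\})=d+1$.

\begin{theorem}
\label{thm:gcd}
Let\/ $g$ be the greatest common divisor of\/ $\cN$, and let\/ $q$ be the largest prime power dividing\/ $g$, with\/ $q=1$ if\/ $g=1$.
Then\/ $q\leq\mu(\cN)\leq g$.
\end{theorem}

In particular, $\mu(\cN)=g$ whenever $g$ is a prime power, and an $\cN$-instance can force the color of a vertex if and only if $g=1$.

The plan of certifying a request by a coefficient of the graph polynomial and computing modulo a prime is due to Dvo\v{r}\'ak, Norin and Postle \cite{DNP19}, and we claim no novelty for lists of a single prime size.
We carry out this plan by removing the vertices one at a time, from the last to the first.
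Each step substitutes an elementary symmetric polynomial for a power of a variable.
The only numbers that arise are binomial coefficients, and no division is needed, which makes prime powers accessible.
The same substitutions, performed over the integers, let us construct graphs with no certificate.

\section{Overview}
\label{sec:overview}

Graphs are finite and simple.
We also use multigraphs, which may have parallel edges but no loops.
Every graph or multigraph $H$ comes with an ordering of its vertices.
The \emph{back edges} of a vertex $v$ are the edges joining $v$ to earlier vertices, and their number is the \emph{back-degree} of $v$.
If they end in $u_1,\ldots,u_k$, listed with multiplicity, then we put
\[
Q_v=\prod_{i=1}^k(x_v-x_{u_i}),\qquad P_H=\prod_{v\in V(H)}Q_v.
\]
All polynomials have integer coefficients unless stated otherwise.

For a function $f$ from $V(H)$ to the positive integers, let $I_f$ be the ideal generated by the monomials $x_v^{f(v)}$.
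We write $I_n$ when $f$ is constantly $n$.
A polynomial belongs to $I_f$ if and only if each of its monomials does.
We use the following form of the Alon--Tarsi theorem, which is also an immediate consequence of the Combinatorial Nullstellensatz \cite{Alo99}.

\begin{theorem}[Alon, Tarsi \cite{AT92}]
\label{thm:AT}
If\/ $P_G\notin I_f$, then\/ $G$ has an\/ $L$-coloring for every list assignment\/ $L$ with\/ $|L(v)|\geq f(v)$ for all\/ $v$.
\end{theorem}

For a function $r$ with integer values $0\leq r(v)<f(v)$, let $x^r=\prod_vx_v^{r(v)}$.
Comparing exponents gives
\begin{equation}
\label{eq:shift}
P_H\notin I_{f-r}\quad\text{if and only if}\quad x^rP_H\notin I_f.
\end{equation}
In particular, a vertex $w$ has a $d$-certificate if and only if $x_w^dP_H\notin I_{d+1}$.

All positive results come from the next lemma.
It says that if a prime power $q$ divides all list sizes, then any $q-1$ colors in total can be deleted from the lists.

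\begin{lemma}
\label{lem:divisible}
Let\/ $q$ be a prime power, and let\/ $G$ be a graph.
For every vertex\/ $v$, let\/ $f(v)$ be a multiple of\/ $q$ greater than the back-degree of\/ $v$, and let\/ $r(v)$ be a non-negative integer.
If\/ $\sum_vr(v)<q$, then\/ $x^rP_G\notin I_f$.
\end{lemma}

Graphs without certificates are constructed in two steps.
We first construct a multigraph, and then we get rid of its parallel edges.

\begin{lemma}
\label{lem:vanishing}
If\/ $d\geq 1$ and\/ $d+1$ is not a prime power, then there is a multigraph\/ $H$ with all back-degrees at most\/ $d$ and with a vertex\/ $w$ such that\/ $x_w^dP_H\in I_{d+1}$.
\end{lemma}

\begin{lemma}
\label{lem:simple}
Let\/ $H$ be a multigraph with all back-degrees at most\/ $d$, and let\/ $w$ be a vertex such that\/ $x_w^dP_H\in I_{d+1}$.
Then there is a\/ $d$-degenerate graph\/ $G$ with\/ $V(H)\subseteq V(G)$ such that\/ $x_w^dP_G\in I_{d+1}$.
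\end{lemma}

The last ingredient is purely combinatorial.

\begin{lemma}
\label{lem:rigid}
Some vertex of some\/ $\cN$-instance has at most\/ $\gcd(\cN)$ attainable colors.
\end{lemma}

Suppose that $d+1$ is a prime power.
Apply Lemma~\ref{lem:divisible} with $q=d+1$, with $f$ constantly $d+1$, and with $r(w)=d$ and $r(v)=0$ for $v\neq w$.
It shows that $w$ has a $d$-certificate.
By \eqref{eq:shift} and Theorem~\ref{thm:AT}, the graph remains colorable when $L(w)$ is replaced by any one of its colors.
This proves Theorem~\ref{thm:request} and one direction of Theorem~\ref{thm:dichotomy}.
The other direction follows from Lemmas~\ref{lem:vanishing} and~\ref{lem:simple}.

The upper bound in Theorem~\ref{thm:gcd} is Lemma~\ref{lem:rigid}.
The lower bound is trivial for $q=1$.
For $q>1$, suppose that fewer than $q$ colors are attainable at a vertex $w$ of an $\cN$-instance, and delete all of them from $L(w)$.
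By Lemma~\ref{lem:divisible}, \eqref{eq:shift} and Theorem~\ref{thm:AT}, a coloring still exists.
It uses another attainable color at $w$, which is a contradiction.

We prove Lemma~\ref{lem:divisible} in Section~\ref{sec:elimination}, Lemma~\ref{lem:vanishing} in Section~\ref{sec:vanishing}, Lemma~\ref{lem:simple} in Section~\ref{sec:simple}, and Lemma~\ref{lem:rigid} in Section~\ref{sec:rigid}.

\section{Eliminating vertices}
\label{sec:elimination}

Let $v$ be a vertex of a multigraph $H$, and let its back edges end in $u_1,\ldots,u_k$.
For a polynomial $F$, let $T_vF$ be the coefficient of $x_v^k$ in $FQ_v$, regarded as a polynomial in the other variables.
The map $T_v$ is linear.
If $F$ does not contain $x_v$, then
\begin{equation}
\label{eq:T}
T_v(x_v^mF)=(-1)^me_m(x_{u_1},\ldots,x_{u_k})\,F,
\end{equation}
where $e_m$ is the $m$th elementary symmetric polynomial, $e_0=1$, and $e_m=0$ for $m>k$.
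We call the application of $T_v$ the \emph{elimination} of $v$.
By \eqref{eq:T}, it maps a homogeneous polynomial to a homogeneous polynomial of the same degree, or to zero.

\begin{lemma}
\label{lem:elimination}
Let\/ $v_1,\ldots,v_N$ be the last\/ $N$ vertices of\/ $H$, in this order, and let\/ $k_i$ be the back-degree of\/ $v_i$.
Suppose that all other vertices have back-degree\/ $0$.
Then, for every polynomial\/ $F$, the coefficient of\/ $x_{v_1}^{k_1}\cdots x_{v_N}^{k_N}$ in\/ $FP_H$, regarded as a polynomial in the other variables, is\/ $T_{v_1}\cdots T_{v_N}F$.
\end{lemma}

\begin{proof}
We have $P_H=Q_{v_1}\cdots Q_{v_N}$, and the variable $x_{v_N}$ occurs only in the last factor.
Hence the coefficient of $x_{v_N}^{k_N}$ in $FP_H$ is $(T_{v_N}F)\,Q_{v_1}\cdots Q_{v_{N-1}}$.
The claim follows by induction on $N$.
\end{proof}

\begin{lemma}
\label{lem:binomial}
Let\/ $q$ be a power of a prime\/ $p$, and let\/ $n$ be a positive multiple of\/ $q$.
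Then
\[
(-1)^m\binom{n-1}{m}\equiv 1\pmod p\quad\text{for }0\leq m<q,
\qquad\text{and}\qquad
\binom nq\equiv\frac nq\pmod p.
\]
\end{lemma}

\begin{proof}
In the ring of formal power series over $\F_p$, we have
\[
(1-t)^{n-1}=(1-t^q)^{n/q}(1+t+t^2+\cdots)
\qquad\text{and}\qquad
(1+t)^n=(1+t^q)^{n/q}.
\]
Compare the coefficients of $t^m$ in the first identity and of $t^q$ in the second.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:divisible}]
Let $p$ be the prime dividing $q$, and let $v_1,\ldots,v_N$ be the vertices of $G$ in order.
Put $\max_vf(v)$ new, pairwise non-adjacent vertices before $v_1$.
Join each $v_i$ to as many of them as needed to make its back-degree exactly $f(v_i)-1$.
Call the resulting graph $H$.

For a polynomial $F$, let $\sigma(F)$ be the sum of its coefficients, that is, its value when all variables are set to $1$.
We claim that if $F$ has degree less than $q$, then
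\begin{equation}
\label{eq:invariant}
\sigma(T_{v_i}F)\equiv\sigma(F)\pmod p.
\end{equation}
By linearity, it is enough to check this for a monomial $F$ with coefficient $1$.
Let $m$ be the exponent of $x_{v_i}$ in $F$, so that $m<q$.
By \eqref{eq:T} and Lemma~\ref{lem:binomial},
\[
\sigma(T_{v_i}F)=(-1)^m\binom{f(v_i)-1}{m}\equiv 1=\sigma(F)\pmod p.
\]

The monomial $x^r$ has degree less than $q$, and elimination does not increase the degree.
Therefore, \eqref{eq:invariant} applies at every step, and
\[
\sigma(T_{v_1}\cdots T_{v_N}x^r)\equiv 1\pmod p.
\]
In particular, $T_{v_1}\cdots T_{v_N}x^r\neq 0$.
By Lemma~\ref{lem:elimination}, the polynomial $x^rP_H$ has a monomial in which every $x_{v_i}$ has exponent exactly $f(v_i)-1$.
Since $P_G$ divides $P_H$, this monomial is divisible by some monomial of $x^rP_G$.
The latter has exponent less than $f(v_i)$ at every $x_{v_i}$, so $x^rP_G\notin I_f$.
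\end{proof}

\section{Multigraphs without certificates}
\label{sec:vanishing}

Throughout this section, $n=d+1$ is at least $2$ and is not a prime power.
In particular, $d\geq 5$.
The first two vertices of our multigraph are $a$ and $b$, and they are joined by $d$ parallel edges.
We add further vertices in groups, so that each group computes a linear form in $x_a$ and $x_b$.

A \emph{gadget} is a possibly empty sequence of new vertices, each with exactly $d$ back edges, which go to $a$, to $b$, or to earlier vertices of the gadget.
One vertex $o$, which is $a$, $b$, or a vertex of the gadget, is designated as the \emph{output}.
Start with $x_o$ and go through the vertices of the gadget from the last to the first.
At a vertex $v$ with back edges ending in $u_1,\ldots,u_d$, substitute $-(x_{u_1}+\cdots+x_{u_d})$ for $x_v$.
The result is a linear form in $x_a$ and $x_b$, which we say the gadget \emph{computes}.

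\begin{lemma}
\label{lem:gadget}
For all integers\/ $\alpha$ and\/ $\beta$ with\/ $\beta\equiv 1\pmod n$, some gadget computes the form\/ $\beta x_a+\alpha(x_b-x_a)$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the set of forms computed by gadgets.
The empty gadgets show that $x_a,x_b\in\Lambda$.
If $\ell_1,\ldots,\ell_d\in\Lambda$, then $-(\ell_1+\cdots+\ell_d)\in\Lambda$.
To see this, take disjoint gadgets for $\ell_1,\ldots,\ell_d$ and add a new output vertex with one back edge to the output of each of them.

Let $M=\{\ell-x_a\colon\ell\in\Lambda\}$.
Then $0\in M$ and $x_b-x_a\in M$.
For $y,y'\in M$, apply the operation above to $x_a+y$, $x_a+y'$, and $d-2$ copies of $x_a$.
This shows that
\[
y*y':=-nx_a-y-y'\in M.
\]
Now $0*0=-nx_a$, $y*(-nx_a)=-y$, and $(y*y')*0=y+y'$.
Hence $M$ is an additive group that contains $nx_a$ and $x_b-x_a$.
\end{proof}

Define a linear map $\phi\colon\Z[z]\to\Z$ by $\phi(z^j)=(-1)^j\binom dj$.
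By \eqref{eq:T}, it describes the elimination of $b$:
\begin{equation}
\label{eq:phi}
T_b(x_a^{d-j}x_b^j)=\phi(z^j)\,x_a^d\qquad\text{for }0\leq j\leq d.
\end{equation}
The next lemma is where we really use the assumption that $n$ is not a prime power.

\begin{lemma}
\label{lem:zero}
There are integers\/ $\alpha_1,\ldots,\alpha_d$ and\/ $\beta_1,\ldots,\beta_d$ with\/ $\beta_i\equiv 1\pmod n$ for all\/ $i$ such that
\[
\phi\Bigl(\,\prod_{i=1}^d\bigl(\beta_i+\alpha_i(z-1)\bigr)\Bigr)=0.
\]
\end{lemma}

\begin{proof}
For a prime $p$ dividing $n$, let $q_p$ be the largest power of $p$ that divides $n$.
Since $n$ is not a prime power, we have $q_p\leq d$.
For $1\leq i\leq d-1$, put $\beta_i=1$.
Use the Chinese remainder theorem to choose $\alpha_i$ so that, for every prime $p$ dividing $n$,
\[
\alpha_i\equiv 1\pmod p\quad\text{if }i<q_p,
\qquad
\alpha_i\equiv 0\pmod p\quad\text{if }i\geq q_p.
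\]
Let
\[
h=\prod_{i=1}^{d-1}\bigl(1+\alpha_i(z-1)\bigr),\qquad B=\phi(h),\qquad C=\phi\bigl((z-1)h\bigr).
\]

Fix a prime $p$ dividing $n$, and write $q=q_p$.
Modulo $p$, the first $q-1$ factors of $h$ are equal to $z$ and the others are equal to $1$.
Hence, by Lemma~\ref{lem:binomial},
\[
C\equiv\phi(z^q)-\phi(z^{q-1})
=(-1)^q\biggl(\binom dq+\binom d{q-1}\biggr)
=(-1)^q\binom nq
\equiv(-1)^q\,\frac nq\not\equiv 0\pmod p.
\]
This holds for every such $p$, so $C$ is coprime to $n$.

Choose an integer $\gamma$ with $\gamma C\equiv 1\pmod n$, and put $\beta_d=\gamma C$ and $\alpha_d=-\gamma B$.
Then
\[
\phi\bigl((\beta_d+\alpha_d(z-1))\,h\bigr)=\beta_dB+\alpha_dC=0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:vanishing}]
Take $\alpha_i$ and $\beta_i$ from Lemma~\ref{lem:zero}, and let $\ell_i=\beta_ix_a+\alpha_i(x_b-x_a)$ for $1\leq i\leq d$.
By Lemma~\ref{lem:gadget}, there are disjoint gadgets computing $\ell_1,\ldots,\ell_d$.
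Let $o_1,\ldots,o_d$ be their outputs.
The multigraph $H$ consists of $a$, $b$, these gadgets, and a last vertex $w$ with back edges to $o_1,\ldots,o_d$.

Every vertex other than $a$ has back-degree exactly $d$.
Thus $x_w^dP_H$ is homogeneous of degree $d\,|V(H)|$.
The only monomial of this degree outside $I_{d+1}$ is $\prod_vx_v^d$, so it remains to show that this monomial has coefficient zero.
By Lemma~\ref{lem:elimination}, its coefficient equals the coefficient of $x_a^d$ in the polynomial obtained from $x_w^d$ by eliminating all vertices other than $a$, from the last to the first.

Eliminating $w$ gives $(-1)^dx_{o_1}\cdots x_{o_d}$.
We claim that while the gadget vertices are being eliminated, the polynomial remains $(-1)^d$ times a product of $d$ linear forms, the $i$th of which contains only $x_a$, $x_b$, and variables of the $i$th gadget.
Indeed, since the gadgets are disjoint, such a product has degree at most $1$ in the variable of each gadget vertex $v$.
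By \eqref{eq:T}, eliminating $v$ therefore substitutes $-(x_{u_1}+\cdots+x_{u_d})$ for $x_v$, where $u_1,\ldots,u_d$ are the ends of the back edges of $v$.
This affects only one factor and preserves the claimed form.

Once all gadget vertices have been eliminated, the polynomial is $(-1)^d\ell_1\cdots\ell_d$.
By \eqref{eq:phi} and Lemma~\ref{lem:zero}, eliminating $b$ turns it into zero.
\end{proof}

For $d=5$, one possible choice of the forms $\ell_1,\ldots,\ell_5$ is
\[
x_a,\qquad x_a,\qquad x_b,\qquad 3x_a-2x_b,\qquad -10x_a-7x_b.
\]
In each of them, the sum of the coefficients is $1$ modulo $6$, so Lemma~\ref{lem:gadget} applies.
Their product at $x_a=1$ and $x_b=z$ is $-30z-z^2+14z^3$, and $\phi$ maps it to $150-10-140=0$.

\section{Reduction to simple graphs}
\label{sec:simple}

We use the standard observation that the two non-adjacent vertices of $K_{d+2}$ minus an edge get the same color in every proper $(d+1)$-coloring.
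What we need is its polynomial counterpart.

\begin{proof}[Proof of Lemma~\ref{lem:simple}]
Replace every edge $e=uv$ of $H$, with $u$ earlier than $v$, as follows.
Delete $e$, and add a clique $K_e$ on $d$ new vertices and one more new vertex $u_e$.
Join every vertex of $K_e$ to both $u$ and $u_e$, and join $u_e$ to $v$.
In the ordering, insert the vertices of $K_e$ followed by $u_e$ immediately before $v$.
Call the resulting simple graph $G$.

The $i$th vertex of $K_e$ has back-degree $i\leq d$, the vertex $u_e$ has back-degree $d$, and the vertices of $H$ keep their back-degrees.
Hence $G$ is $d$-degenerate.

Let $D_e$ be the product of the factors of $P_G$ that correspond to the edges inside $K_e\cup\{u,u_e\}$.
This set has $d+2$ vertices, and its only non-adjacent pair is $uu_e$.
Thus $(x_{u_e}-x_u)D_e$ is a Vandermonde determinant in $d+2$ variables.
Each monomial of that determinant contains a variable with exponent $d+1$, so the determinant belongs to $I_{d+1}$.
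It follows that
\[
(x_v-x_{u_e})D_e\equiv(x_v-x_u)D_e\pmod{I_{d+1}}.
\]
Multiplying these congruences over all edges $e$ of $H$, we obtain $P_G\equiv P_H\prod_eD_e\pmod{I_{d+1}}$.
Since $x_w^dP_H\in I_{d+1}$, we conclude that $x_w^dP_G\in I_{d+1}$.
\end{proof}

\section{Rigid sets of vertices}
\label{sec:rigid}

Call a positive integer $j$ \emph{rigid} if there are an $\cN$-instance, a set $U$ of $j$ of its vertices, and a set $S$ of $j$ colors such that every $L$-coloring maps $U$ onto $S$.

\begin{proof}[Proof of Lemma~\ref{lem:rigid}]
We start with three observations.
\begin{enumerate}
\item Every $n\in\cN$ is rigid.
Take a clique on $n$ vertices with a common list of size $n$.
\item If $j$ and $j'$ are rigid, then so is $j+j'$.
Take the disjoint union of the two instances, with colors renamed so that the instances have no color in common.
\item If $j$ is rigid, $n\in\cN$, and $j<n$, then $n-j$ is rigid.
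Let $U$ and $S$ witness that $j$ is rigid, and let $S'$ be a set of $n-j$ new colors.
At the end of the ordering, add a clique $U'$ on $n-j$ new vertices, each with list $S\cup S'$ and each adjacent to all of $U$.
The new vertices have back-degrees at most $n-1$, and every coloring maps $U'$ onto $S'$.
\end{enumerate}

Let $j$ be the least rigid number, and let $n\in\cN$.
By (1), we have $n\geq j$.
Write $n=kj+s$ with $k\geq 1$ and $0\leq s<j$.
If $s>0$, then $kj$ is rigid by (2), and so $s$ is rigid by (3), contrary to the choice of $j$.
Hence $j$ divides every member of $\cN$, so $j\leq\gcd(\cN)$.
In an instance witnessing that $j$ is rigid, every vertex of $U$ has at most $j$ attainable colors.
\end{proof}

\section{Problems}

The main question left open is the case in which $d+1$ has two distinct prime divisors.
Its smallest instance is the following.

\begin{problem}
Is every color attainable in every $5$-degenerate graph with lists of size $6$?
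\end{problem}

Theorem~\ref{thm:gcd} guarantees three attainable colors at each vertex.
By Theorem~\ref{thm:dichotomy}, a proof that all six are attainable must use more than the monomials of $P_G$.
More generally, one can ask whether the upper bound in Theorem~\ref{thm:gcd} is always the truth.

\begin{problem}
Is $\mu(\cN)=\gcd(\cN)$ for every non-empty set $\cN$ of positive integers?
\end{problem}

Our proof of Theorem~\ref{thm:request} shows that a coloring exists but does not give an efficient way to find it.

\begin{problem}
For a fixed prime power $d+1$, can a coloring that grants a single request be found in polynomial time?
\end{problem}

\end{document}
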